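\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ann}{\mathbb{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Divergence of the correlation length for the planar random-bond Ising model on the Nishimori line}
\author{Claude}
\date{Autonomous unpublished manuscript}

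\begin{document}
\maketitle

\begin{abstract}
We show that the correlation length of the two-dimensional $\pm J$ Ising model on the Nishimori line diverges at the edge of the phase of exponential decay, and that it obeys the Harris bound $\nu\geq1$. Absolutely summable correlations are shown to decay exponentially, and to force a finite Markov length for the dephased toric code. The proof combines the monotonicity of the model in the available information with an inequality of Simon--Lieb type that holds for every planar Ising model, whatever the signs of the couplings.
\end{abstract}

\noindent{\small\textbf{MSC 2020}: 82B44, 82B20, 60K35}

\tableofcontents

\section{Introduction}

This paper concerns the phase transition of the random-bond Ising model on $\ZZ^2$ along the Nishimori line. On a finite graph $G$ its Gibbs state $\la\cdot\ra_G$ gives $\sigma\in\{\pm1\}^{V(G)}$ the weight
\begin{equation}\label{eq:model}
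 \exp\Big(\beta\sum_{uv\in E(G)}J_{uv}\sigma_u\sigma_v\Big),\qquad \tanh\beta=\rho:=1-2p,
\end{equation}
where $p\in(0,\frac12)$ and the $J_e$ are independent signs with $\Prob(J_e=-1)=p$. Let $\Lambda_n=[-n,n]^2\cap\ZZ^2$. We measure the magnetisation under plus boundary conditions and the free two-point function by
\[
 \theta_n=\E\big|\la\sigma_0\ra^+_{\Lambda_n}\big|,\qquad
 g(x)=\lim_{N\to\infty}\E\big|\la\sigma_0\sigma_x\ra_{\Lambda_N}\big|.
\]
The limit is increasing. Our main result reads as follows.

\begin{theorem}\label{thm:main}
There is a continuous non-decreasing function $m:(0,\frac12)\to[0,\infty)$ such that, for all $p$ and all $n\geq1$,
\begin{equation}\label{eq:mass}
 \frac{\ee^{-mn}}{8n}\leq\theta_n\leq\frac{24n^2}{\rho}\,\ee^{-mn},
 \qquad
 \frac{\rho^2\,\ee^{-mn}}{576\,n^6}\leq g(ne_1)\leq\max_{|x|=n}g(x)\leq\theta_n .
\end{equation}
Moreover, there is $p_*\in(0,\frac12)$ such that $m(p)=0$ if and only if $p\leq p_*$, and there is $C<\infty$ such that for all small $\eps>0$,
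\begin{equation}\label{eq:harris}
 m(p_*+\eps)\leq C\eps\sqrt{\log(1/\eps)}.
\end{equation}
\end{theorem}

Here $|\cdot|$ is the maximum norm and $e_1=(1,0)$. The bounds \eqref{eq:mass} are an instance of a general statement about connectivity functions, Theorem \ref{thm:general} below.

The number $1/m$ is the correlation length. By the theorem it diverges as $p\downarrow p_*$, with exponent $\nu\geq1$ if the exponent exists. This should be compared with a first order transition, such as that of the planar Potts model with many states, where the correlation length stays bounded up to the edge of the disordered phase. The absolute values in $\theta_n$ and $g$ do not affect this conclusion. Indeed, Nishimori's identity $\E\la\sigma_0\sigma_x\ra=\E\la\sigma_0\sigma_x\ra^2$ places the usual two-point function between $g(x)^2$ and $g(x)$.

The two sides of $p_*$ are further separated by the next result. Let $(X_v)$ be independent uniform signs, independent of $J$, and put $Y_{uv}=X_uX_vJ_{uv}$. Given $n,k\geq1$ and $N>n+k$, let $Y_{\rm in}$, $Y_{\rm ann}$, $Y_{\rm out}$ be the restrictions of $Y$ to $E(\Lambda_n)$, $E(\Lambda_{n+k})\setminus E(\Lambda_n)$ and $E(\Lambda_N)\setminus E(\Lambda_{n+k})$.

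\begin{corollary}\label{cor:dichotomy}
If $p\leq p_*$, then $\sum_{|x|=n}g(x)\geq\frac1{8n}$ for all $n\geq1$. In particular, $g$ is summable only if it decays exponentially. If $p>p_*$, then the conditional mutual information satisfies
\begin{equation}\label{eq:cmi}
 I(Y_{\rm in};Y_{\rm out}\mid Y_{\rm ann})\leq C\rho^{-1}(n+k)^5\,\ee^{-mk},
\end{equation}
with an absolute constant $C$.
\end{corollary}

The left side of \eqref{eq:cmi} is the combination of syndrome entropies by which Sang and Hsieh \cite{SH} express the conditional mutual information of the dephased toric code. For these annuli, its decay length, called the Markov length, is therefore at most $1/m$.

For ferromagnets, results of this kind follow from the inequalities of Simon \cite{Si} and Lieb \cite{Li}, whose proofs need non-negative couplings. The new ingredient here is a substitute which allows frustration and involves no average over the disorder.

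\begin{theorem}\label{thm:ineq}
Consider the Ising model without external field, with arbitrary real couplings, on a finite plane graph. Let $A$ be a set of vertices on the boundary of one face, and let $x\notin A$ be any vertex. Then for every $F:\{\pm1\}^A\to[-1,1]$,
\[
 \big|\la\sigma_xF(\sigma|_A)\ra\big|\leq\sum_{a\in A}\big|\la\sigma_x\sigma_a\ra\big|.
\]
\end{theorem}

We derive this from the known Pfaffian structure of boundary spins \cite{GBK} and of the order--disorder variables of Kadanoff and Ceva \cite{KC}; see \cite{ADTW} and \cite[Theorem 6.4]{AWa}. For a bulk vertex $x$ that structure involves a disorder line. The observation is that the line can be moved onto factors which enter only as a probability measure, and which then drop out of the estimate. The passage from the inequality to \eqref{eq:mass} adapts the classical treatment of the radius of a percolation cluster \cite[Section 6.2]{Gr}, with a reflection in place of the FKG inequality.

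Let us place these results among earlier work. The line \eqref{eq:model} and its gauge identities are due to Nishimori \cite{Ni}. The model describes optimal decoding of the toric code \cite{DKLP} and $\ZZ_2$ synchronisation on the grid \cite{AMMSS}. Numerical work finds a single continuous transition at $p\approx0.109$, with $\nu\approx1.5$ \cite{MC}. To our knowledge the divergence of the correlation length had not been proved. The rounding theorem of Aizenman and Wehr \cite{AWe} concerns latent heat and not the rate of decay. The rigorous form of Harris' bound \cite{Ha} due to Chayes, Chayes, Fisher and Spencer \cite{CCFS} concerns lengths defined through finite-size scaling events.

Griffiths-type inequalities on the Nishimori line were proved in \cite{MNC,Ki}. Exponential decay was known for $\rho^2<\frac12$, that is for $p>0.146\ldots$, from the information-percolation bounds of Abbe and Boix-Adser\`a \cite{AB20} and of Polyanskiy and Wu \cite{PW}. Yang, Kim, Vijay and Lee \cite{YKVL} recently proved that the Markov length is finite in this range and for $p<0.029$. On the high-noise side, Corollary \ref{cor:dichotomy} reaches every $p$ at which $g$ is summable.

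On trees, the information that a set of spins carries about the root is at most the sum of the informations carried by its elements \cite{EKPS}. Abbe and Boix-Adser\`a \cite[Section 4]{AB19} conjecture the same for synchronisation on every graph, for Shannon or $\chi^2$ information. Applied to the posterior, Theorem \ref{thm:ineq} gives the total variation analogue of their conjecture for sets on a face of a planar graph. It does not give the conjecture as stated.

One more limitation should be made plain. The magnetisation threshold $p_c=\sup\{p:\inf_n\theta_n>0\}$ satisfies $p_c\leq p_*$, and equality is expected. We do not prove equality. We show that if an intermediate phase exists, then its correlations are not absolutely summable.

\subsection{Notation and basic definitions}\label{s:notation}

Graphs are finite and may have multiple edges. Rectangles in $\ZZ^2$ carry their induced edges, and $\partial\Lambda_n=\{x:|x|=n\}$ has $8n$ elements. The annulus $\Ann_{n,k}$ has vertex set $\{n\leq|x|\leq n+k\}$ and edge set $E(\Lambda_{n+k})\setminus E(\Lambda_n)$. We write $x$ for the set $\{x\}$. For disjoint sets of vertices $A_1,\dots,A_r$, the graph $G/(A_1,\dots,A_r)$ is obtained by merging each $A_i$ into one vertex $[A_i]$ and deleting loops. Entropies $H$ and informations $I$ use natural logarithms.

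For $S\subset V(G)$ put $\sigma_S=\prod_{v\in S}\sigma_v$. For $\gamma\subset E(G)$ let $\partial\gamma$ be the set of vertices of odd degree in $\gamma$. Given weights $w\in(-1,1)^{E(G)}$, set $w(\gamma)=\prod_{e\in\gamma}w_e$ and
\begin{equation}\label{eq:Z}
 Z_S(w)=2^{-|V(G)|}\sum_\sigma\sigma_S\prod_{uv\in E(G)}(1+w_{uv}\sigma_u\sigma_v)=\sum_{\partial\gamma=S}w(\gamma).
\end{equation}
Then $Z_\emptyset(w)>0$, and the Ising model with couplings $\operatorname{artanh}w_e$ has correlations $\la\sigma_S\ra_w=Z_S(w)/Z_\emptyset(w)$. The model \eqref{eq:model} has $w=\rho J$.

The pair $(X,Y)$ is defined on any graph, and
\begin{equation}\label{eq:joint}
 \Prob(X=\sigma,\,Y=y)=2^{-|V(G)|-|E(G)|}\prod_{uv\in E(G)}(1+\rho\,y_{uv}\sigma_u\sigma_v).
\end{equation}
Thus the law of $X$ given $Y$ is $\la\cdot\ra_{\rho Y}$. The change of variables $\sigma\mapsto X\sigma$ gives
\begin{equation}\label{eq:gauge}
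 \E[X_S\mid Y]=\la\sigma_S\ra_{\rho Y}=X_S\,\la\sigma_S\ra_{\rho J}.
\end{equation}
Finally, $\R_A$ denotes the $\sigma$-algebra generated by the products $X_aX_{a'}$ with $a,a'\in A$.

\section{General framework}

Suppose that a number $\tau_G(A,B)=\tau_G(B,A)\in[0,1]$ is given for every finite subgraph $G$ of $\ZZ^2$ and all disjoint non-empty $A,B\subset V(G)$. We require that $\tau$ is invariant under the symmetries of $\ZZ^2$, and that it takes a value $\rho>0$ for a single edge and its two endpoints. We also impose three conditions.

\begin{assumption}\label{ass:order}
The number $\tau_G(A,B)$ is non-decreasing in each of $G$, $A$ and $B$ with respect to inclusion.
\end{assumption}

\begin{assumption}\label{ass:series}
Let $G$ be the union of edge-disjoint graphs $G_1,G_2$, with $K=V(G_1)\cap V(G_2)$ non-empty. For $A\subset V(G_1)\setminus K$ and $B\subset V(G_2)\setminus K$,
\[
 \tau_G(A,V(G_2))=\tau_{G_1}(A,K),\qquad
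 \tau_G(A,B)\leq\tau_{G_1}(A,K)\,\tau_{G_2}(K,B).
\]
The inequality is an equality if $|K|=1$.
\end{assumption}

\begin{assumption}\label{ass:union}
Let $A$ lie on the boundary of a face of $G$. If $B$ is a single vertex, or lies on the boundary of a different face, then
\[
 \tau_G(A,B)\leq\sum_{a\in A}\tau_G(a,B).
\]
\end{assumption}

Within this section we put $\theta_n=\tau_{\Lambda_n}(0,\partial\Lambda_n)$ and $g(x)=\sup_G\tau_G(0,x)$.

\begin{theorem}\label{thm:general}
Under Assumptions \ref{ass:order}--\ref{ass:union} there is $m\in[0,\infty)$ for which \eqref{eq:mass} holds. In addition,
\begin{equation}\label{eq:lieb}
 \theta_n\leq\sum_{|x|=n}\tau_{\Lambda_n}(0,x)\leq\sum_{|x|=n}g(x).
\end{equation}
\end{theorem}

\begin{proof}
The bound \eqref{eq:lieb} is Assumption \ref{ass:union} for the outer face of $\Lambda_n$. Next, we have
\begin{equation}\label{eq:far}
 \tau_G(a,B)\leq\theta_k\qquad\text{if }|b-a|\geq k\text{ for all }b\in B.
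\end{equation}
To see this, translate $a$ to the origin, enlarge $G$ to a box $\Lambda_k\cup\Ann_{k,N}$, enlarge $B$ to $V(\Ann_{k,N})$, and use the identity in Assumption \ref{ass:series}. In particular $\theta_n$ is non-increasing and $g(x)\leq\theta_{|x|}$. A straight path shows that $\theta_n\geq g(ne_1)\geq\rho^n$. Hence
\[
 m:=\liminf_{N\to\infty}\Big(-\frac1N\log\theta_N\Big)
\]
belongs to $[0,\infty)$. We compare $\theta_n$ with $\ee^{-mn}$ from below and then from above.

\emph{Step 1}: The sets $\partial\Lambda_n$ and $\partial\Lambda_{n+k}$ lie on different faces of $\Ann_{n,k}$, namely the face containing the origin and the outer face. Assumption \ref{ass:union} and \eqref{eq:far} give
\begin{equation}\label{eq:annulus}
 \tau_{\Ann_{n,k}}(\partial\Lambda_n,\partial\Lambda_{n+k})\leq8n\,\theta_k.
\end{equation}
Applying Assumption \ref{ass:series} to $\Lambda_{n+k}=\Lambda_n\cup\Ann_{n,k}$, we find $\theta_{n+k}\leq8n\,\theta_n\theta_k$. By iteration, $\theta_{jn}\leq(8n\theta_n)^j$ for all $j\geq1$. As $\theta$ is non-increasing, it follows that $m\geq-\frac1n\log(8n\theta_n)$. This is the lower bound on $\theta_n$.

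\emph{Step 2}: Let $R=[0,n]\times[-n,n]$, with left side $K$. Let $h_n$ be the maximum of $\tau_R(a,b)$ over $a\in K$ and $b$ on the right side of $R$. For such $b$, enlarge $\{0\}$ to the left half $[-n,0]\times[-n,n]$ of $\Lambda_n$. The three assumptions then give
\[
 \tau_{\Lambda_n}(b,0)\leq\tau_R(b,K)\leq(2n+1)h_n.
\]
By symmetry this holds for all $b\in\partial\Lambda_n$, and \eqref{eq:lieb} yields
\begin{equation}\label{eq:thetah}
 \theta_n\leq24n^2h_n.
\end{equation}

Let $a,b$ attain $h_n$. Take $R$ together with its mirror image in the line $\{x_1=n+\frac12\}$, and join the two by the single edge from $b$ to $b+e_1$. The mirror image of $a$ is $a+(2n+1)e_1$. Attach to it one more edge, ending at $a+(2n+2)e_1$. Consecutive translates of the resulting graph by multiples of $(2n+2)e_1$ share exactly one vertex. The equality case of Assumption \ref{ass:series} therefore gives
\begin{equation}\label{eq:chain}
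 g\big((2n+1)e_1\big)\geq\rho h_n^2,\qquad
 \theta_{2j(n+1)}\geq g\big(2j(n+1)e_1\big)\geq(\rho h_n)^{2j}\quad(j\geq1).
\end{equation}
Letting $j\to\infty$ we obtain $\rho h_n\leq\ee^{-m(n+1)}$. With \eqref{eq:thetah}, this is the upper bound on $\theta_n$.

Finally, Step 1 and \eqref{eq:thetah} give $h_n\geq\ee^{-mn}/(192n^3)$. For $l\in\{2n+1,2n+2\}$, \eqref{eq:chain} then shows that
\[
 g(le_1)\geq\rho^2h_n^2\geq\frac{\rho^2\,\ee^{-ml}}{576\,l^6}.
\]
For $l\in\{1,2\}$ the same bound follows from $g(le_1)\geq\rho^2$.
\end{proof}

\section{Applications to the random-bond Ising model}

For the model \eqref{eq:model} we choose any $a\in A$ and $b\in B$ and define
\begin{equation}\label{eq:tau}
 \tau_G(A,B)=\E\,\big|\E[X_aX_b\mid Y|_{E(G)},\R_A,\R_B]\big|.
\end{equation}
The choice of $a$ and $b$ is immaterial, and the definition makes sense on any graph.

Revealing relative signs amounts to merging vertices. Indeed, for each fixed $\eta\in\{\pm1\}^{V(G)}$ the substitution $X_v\mapsto\eta_vX_v$, $Y_{uv}\mapsto\eta_u\eta_vY_{uv}$ preserves \eqref{eq:joint}. For disjoint sets $A_1,\dots,A_r$, a suitable $\eta$ carries any given atom of $\R_{A_1}\vee\dots\vee\R_{A_r}$ to the event that $X$ is constant on each $A_i$. Conditionally on this event, $(X,Y)$ is the model on $G/(A_1,\dots,A_r)$, together with independent observations on the loops. The substitution, like \eqref{eq:gauge}, changes correlations and covariances of products of spins only by signs. We refer to this as the \emph{merging rule}. In particular,
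\begin{equation}\label{eq:merge}
 \tau_G(A,B)=\E\,\big|\la\sigma_{[A]}\sigma_{[B]}\ra_{G/(A,B)}\big|.
\end{equation}
Thus $\theta_n$, $g$ and $\rho$ of the previous section agree with those of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin by checking the hypotheses of Theorem \ref{thm:general}.

\smallskip
Assumption \ref{ass:order}: Enlarging $G$, $A$ or $B$ enlarges the $\sigma$-algebra in \eqref{eq:tau}, so Jensen's inequality applies.

\smallskip
Assumption \ref{ass:series}: The identity follows from \eqref{eq:merge}, because $G/(A,V(G_2))=G_1/(A,K)$. For the inequality, add $\R_K$ to the conditioning in \eqref{eq:tau}; this changes nothing if $|K|=1$. By Jensen's inequality and the merging rule,
\[
 \tau_G(A,B)\leq\E\,\big|\la\sigma_{[A]}\sigma_{[B]}\ra_{G/(A,B,K)}\big|.
\]
The vertex $[K]$ separates $[A]$ from $[B]$. The correlation on the right is therefore the product of $\la\sigma_{[A]}\sigma_{[K]}\ra_{G_1/(A,K)}$ and $\la\sigma_{[K]}\sigma_{[B]}\ra_{G_2/(K,B)}$, and these two factors are independent.

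\smallskip
Assumption \ref{ass:union}: The vertices of $B$ can be merged inside their own face. Hence $G'=G/(B)$ is a plane graph in which $A$ still lies on the boundary of a face. Work with $(X,Y)$ on $G'$ and put $x=[B]$. For each value of $Y$, apply Theorem \ref{thm:ineq} to $\la\cdot\ra_{\rho Y}$, taking for $F$ the sign of $\E[X_x\mid Y,X|_A]$. This gives
\[
 \tau_{G'}(A,x)\leq\E\,\big|\E[X_x\mid Y,X|_A]\big|\leq\sum_{a\in A}\E\,\big|\E[X_xX_a\mid Y]\big|=\sum_{a\in A}\tau_{G'}(a,x).
\]
By \eqref{eq:merge}, $\tau_{G'}(\cdot,x)=\tau_G(\cdot,B)$.

\smallskip
Theorem \ref{thm:general} now gives \eqref{eq:mass}, and we turn to the dependence on $p$. Each $\theta_n$ is continuous and positive on $(0,\frac12)$. It is non-increasing in $p$, since noisier observations can be produced from less noisy ones by independent sign flips. By \eqref{eq:mass},
\[
 \Big|m(p)+\frac1n\log\theta_n(p)\Big|\leq\frac1n\log\frac{24n^2}{\rho}.
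\]
So $m$ is a locally uniform limit of continuous non-decreasing functions, and has both properties.

Since $\theta_1\leq\tanh4\beta\leq4\rho$, the first bound in \eqref{eq:mass} gives $m>0$ when $\rho<\frac1{32}$. For small $p$ we recall the Peierls argument. Work on $G_n=\Lambda_n/(\partial\Lambda_n)$ and write $b=[\partial\Lambda_n]$. Let $\hat\sigma=\hat\sigma(Y)$ maximise $\sum Y_{uv}\sigma_u\sigma_v$, so that $\hat\sigma X$ maximises $\sum J_{uv}\sigma_u\sigma_v$. If $\hat\sigma X$ differs at $0$ and $b$, then it has a contour surrounding $0$. Flipping the interior of this contour cannot increase the sum, so $\sum J_e\leq0$ along the contour. Such a contour exists with probability at most $\sum_{l\geq4}l3^l(4p(1-p))^{l/2}$, which is below $\frac14$ for small $p$. In that case $\theta_n\geq\E[\hat\sigma_0\hat\sigma_bX_0X_b]\geq\frac12$ for all $n$, and $m=0$. We conclude that $\{m=0\}=(0,p_*]$ for some $p_*\in(0,\frac12)$.

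It remains to prove \eqref{eq:harris}. On $G_n$, let $f(J)$ be the sign of $\la\sigma_0\sigma_b\ra_{(1-2p_*)J}$. Consider the polynomial
\[
 \Phi(z)=\sum_{J}f(J)\,z^{\#\{e:J_e=-1\}}(1-z)^{\#\{e:J_e=1\}}.
\]
We have $f(J)=X_0X_bf(Y)$. Writing $\E_p$ for the expectation at noise level $p\in(0,\frac12)$, we get $\Phi(p)=\E_p\big[f(Y)\,\E_p[X_0X_b\mid Y]\big]$. Consequently
\begin{equation}\label{eq:Phi}
 |\Phi(p)|\leq\theta_n(p),\qquad\Phi(p_*)=\theta_n(p_*).
\end{equation}
The graph $G_n$ has at most $12n^2$ edges. For $z=s+it$ with $p_*/2\leq s\leq\frac12$ we have
\[
 1\leq|z|+|1-z|\leq1+\frac{t^2}{2s}+\frac{t^2}{2(1-s)}\leq1+\frac{2t^2}{p_*},
\]
and so $|\Phi(z)|\leq\exp(24n^2t^2/p_*)$.

For small $\eps$, let $\Omega$ be the disc $\{|z-p_*|<3\eps\}$ with the slit $[p_*+\eps,p_*+2\eps]$ removed. By scaling, the harmonic measure of the slit seen from $p_*$ is an absolute constant $\alpha\in(0,1)$. On the slit, $|\Phi|\leq\theta_n(p_*+\eps)$ by \eqref{eq:Phi}. On the circle, $\log|\Phi|\leq216n^2\eps^2/p_*$. As $\log|\Phi|$ is subharmonic,
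\[
 \log\theta_n(p_*)\leq\alpha\log\theta_n(p_*+\eps)+216n^2\eps^2/p_*.
\]
Insert \eqref{eq:mass} on both sides and use $m(p_*)=0$. For $n\geq2$ this gives
\[
 m(p_*+\eps)\leq C\Big(\frac{\log n}{n}+n\eps^2\Big).
\]
The choice $n=\lceil\eps^{-1}\sqrt{\log(1/\eps)}\,\rceil$ proves \eqref{eq:harris}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
If $p\leq p_*$, then $m=0$, and the first claim follows from \eqref{eq:mass} and \eqref{eq:lieb}.

For \eqref{eq:cmi}, write $A=\partial\Lambda_n=\{a_0,a_1,\dots\}$, $B=\partial\Lambda_{n+k}=\{b_0,b_1,\dots\}$ and $\tau=\tau_{\Ann_{n,k}}(A,B)$. The variable $Y_{\rm in}$ is a function of $X|_A$ and of independent randomness attached to the inside of the annulus. Likewise, $Y_{\rm out}$ is a function of $X|_B$ and of independent randomness attached to the outside. By data processing,
\[
 I(Y_{\rm in};Y_{\rm out}\mid Y_{\rm ann})\leq I(X|_A;X|_B\mid Y_{\rm ann}).
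\]
Put $s_i=X_{a_0}X_{a_i}$ and $t_j=X_{b_0}X_{b_j}$ for $i,j\geq1$. Given $Y_{\rm ann}$, the law of $X$ is invariant under the global spin flip. The right side therefore equals
\begin{equation}\label{eq:split}
 \Big(\log2-H(X_{a_0}X_{b_0}\mid s,t,Y_{\rm ann})\Big)+\sum_{i,j\geq1}I(s_i;t_j\mid s_{<i},t_{<j},Y_{\rm ann}),
\end{equation}
where the sum is the chain rule expansion of $I(s;t\mid Y_{\rm ann})$. A sign with mean $u$ has entropy at least $(1-|u|)\log2$. Hence the bracket is at most $\tau$.

Consider two signs with covariance $c$. Their four joint probabilities differ from the products of the marginals by $|c|/4$. The function $\phi(u)=-u\log u$ satisfies $|\phi(u)-\phi(v)|\leq\phi(|u-v|)\leq|u-v|^{1/2}$ when $|u-v|\leq\frac12$. So the mutual information of the two signs is at most $2|c|^{1/2}$.

By the merging rule, conditioning on $s_{<i}$ and $t_{<j}$ amounts to merging $A'=\{a_0,\dots,a_{i-1}\}$ and $B'=\{b_0,\dots,b_{j-1}\}$. We perform the merging inside the inner and the outer face. In the resulting plane graph, $[A']$ and $a_i$ share a face, and so do $[B']$ and $b_j$. For a vertex from the first pair and a vertex from the second, the expected absolute correlation is at most $\tau$, by Jensen's inequality in \eqref{eq:tau}. Lemma \ref{lem:cov} now bounds each summand in \eqref{eq:split} by $4\tau$.

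Altogether \eqref{eq:split} is at most $4|A||B|\tau$. We conclude by \eqref{eq:annulus} and \eqref{eq:mass}.
\end{proof}

\begin{remark}
By \eqref{eq:mass}, we have $p>p_*$ if and only if $8n\theta_n(p)<1$ for some $n$. Exponential decay can thus always be certified by a computation in a single finite box.
\end{remark}

\appendix

\section{Control of point-to-set correlations}

Both proofs in this appendix use Proposition \ref{prop:pfaff} and the notion of a leg introduced there. To place a plane graph in a disc, we remove a small disc from a chosen face on the sphere. Vertices on the boundary of that face then admit disjoint legs which cross no edge.

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Let $w$ be the weights of the model. Choose legs for the vertices of $A$ which cross no edge. They do not disconnect the disc, so there is a leg $\ell_0$ for $x$ which is disjoint from them. Label $A=\{a_1,\dots,a_k\}$ in the cyclic order of the endpoints of the legs, starting after $\ell_0$. Let $\tilde w$ be obtained from $w$ by changing the sign on each edge that $\ell_0$ crosses an odd number of times.

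Let $T\subset A$ have odd size. Apply Proposition \ref{prop:pfaff} to the vertices of $\{x\}\cup T$, \emph{with the weights $\tilde w$}. In each factor containing $x$, the leg $\ell_0$ turns $\tilde w$ back into $w$. In the other factors no sign is changed. Dividing by $Z_\emptyset(w)Z_\emptyset(\tilde w)$, we obtain
\begin{equation}\label{eq:wick}
 \la\sigma_x\sigma_T\ra_w=\sum_{i:\,a_i\in T}(-1)^{|T\cap\{a_1,\dots,a_{i-1}\}|}\,\la\sigma_x\sigma_{a_i}\ra_w\,\la\sigma_{T\setminus\{a_i\}}\ra_{\tilde w}.
\end{equation}
If $|T|$ is even, both sides vanish. Now define
\[
 F_i(\sigma)=\frac12\sum_{u=\pm1}u\,F(-\sigma_{a_1},\dots,-\sigma_{a_{i-1}},u,\sigma_{a_{i+1}},\dots,\sigma_{a_k}).
\]
For $F=\sigma_T$, the function $F_i$ vanishes if $a_i\notin T$. Otherwise it equals $\sigma_{T\setminus\{a_i\}}$ times the sign in \eqref{eq:wick}. The functions $\sigma_T$ span all functions of $\sigma|_A$, so by linearity
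\[
 \la\sigma_xF\ra_w=\sum_{i=1}^k\la\sigma_x\sigma_{a_i}\ra_w\,\la F_i\ra_{\tilde w}
\]
for every $F$. If $|F|\leq1$, then $|F_i|\leq1$. Since $\la\cdot\ra_{\tilde w}$ is the expectation under a probability measure, the theorem follows.
\end{proof}

The next lemma uses that a disorder line can be absorbed by a change of variables in the average over the disorder. This is a familiar feature of the Nishimori line; see for instance \cite{RL}.

\begin{lemma}\label{lem:cov}
Consider the model \eqref{eq:model} on a plane graph $G$. Let $x_0,\dots,x_3$ be distinct vertices such that $x_0,x_1$ share a face and $x_2,x_3$ share a face. Put $g_{ij}=\E|\la\sigma_{x_i}\sigma_{x_j}\ra_G|$, and let $c$ be the covariance of $\sigma_{x_0}\sigma_{x_1}$ and $\sigma_{x_2}\sigma_{x_3}$ under $\la\cdot\ra_G$. Then
\[
 \E|c|^{1/2}\leq\sqrt{g_{02}\,g_{13}}+\sqrt{g_{03}\,g_{12}}.
\]
\end{lemma}

\begin{proof}
Choose legs for $x_2,x_3$ which cross no edge. Let the legs of $x_0,x_1$ approach each other inside their common face and then run side by side to the circle, so that they cross the same edges. After exchanging $x_2$ and $x_3$ if necessary, the four legs are in cyclic order. Let $\tilde w$ be $w$ with the signs changed along $\ell_0$. The sign changes of $\ell_0$ and $\ell_1$ cancel whenever both are present. Abbreviating $x_i$ by $i$, Proposition \ref{prop:pfaff} reads
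\[
 Z_\emptyset(w)Z_{0123}(w)-Z_{01}(w)Z_{23}(w)=Z_{03}(\tilde w)Z_{12}(\tilde w)-Z_{02}(\tilde w)Z_{13}(\tilde w).
\]
The left side is $Z_\emptyset(w)^2$ times the covariance under $\la\cdot\ra_w$.

By \eqref{eq:gauge} we may compute $|c|$ with $w=\rho Y$. By \eqref{eq:joint}, $Y$ has density $Z_\emptyset(\rho y)$ with respect to the uniform law on $\{\pm1\}^{E(G)}$. Writing $\E_0$ for the uniform average over $y$, with $w=\rho y$, we get
\[
 \E|c|^{1/2}\leq\E_0\big|Z_{02}(\tilde w)Z_{13}(\tilde w)\big|^{1/2}+\E_0\big|Z_{03}(\tilde w)Z_{12}(\tilde w)\big|^{1/2}.
\]
Under $\E_0$ the weights $\tilde w$ and $w$ have the same law, so $\E_0|Z_{ij}(\tilde w)|=\E_0|Z_{ij}(w)|=g_{ij}$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{The Pfaffian relation for signed weights}

The following is a form of the Pfaffian relation for order--disorder variables \cite{ADTW,AWa}. We include a switching proof, to fix the signs and to make clear that the weights need not be positive.

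Let $G$ be embedded in an open disc. A \emph{leg} for a vertex $x$ is a simple curve from $x$ to the boundary circle which avoids the other vertices and crosses edges transversally, finitely many times. Let $x_0,\dots,x_r$, with $r$ odd, be distinct vertices with pairwise disjoint legs $\ell_0,\dots,\ell_r$ whose endpoints are in cyclic order. For $I\subset\{0,\dots,r\}$ and $\gamma\subset E(G)$, let $\chi_I(\gamma)$ be $-1$ raised to the number of crossings between $\gamma$ and the legs $\ell_i$, $i\in I$. This sign is multiplicative under symmetric differences, both in $I$ and in $\gamma$. Given real weights $w$, put
\[
 \hat Z_I=\sum_{\partial\gamma=\{x_i:\,i\in I\}}\chi_I(\gamma)\,w(\gamma).
\]

\begin{proposition}\label{prop:pfaff}
We have
\[
 \hat Z_\emptyset\,\hat Z_{\{0,\dots,r\}}=\sum_{j=1}^r(-1)^{j-1}\,\hat Z_{\{0,j\}}\,\hat Z_{\{1,\dots,r\}\setminus\{j\}}.
\]
\end{proposition}

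\begin{proof}
Put $I_j=\{0\}\triangle\{j\}$ for $0\leq j\leq r$, and take complements in $\{0,\dots,r\}$. The claim is that
\begin{equation}\label{eq:triples}
 \sum_{(j,\gamma,\gamma')}(-1)^j\,\chi_{I_j}(\gamma)\,\chi_{I_j^c}(\gamma')\,w(\gamma)\,w(\gamma')=0,
\end{equation}
where the sum runs over triples with $\partial\gamma=\{x_i:i\in I_j\}$ and $\partial\gamma'=\{x_i:i\in I_j^c\}$. For each such triple, $D=\gamma\triangle\gamma'$ satisfies $\partial D=\{x_0,\dots,x_r\}$.

Fix such a set $D$ and add all the legs to it. An even number of curves then leaves each vertex. Pair cyclically consecutive ones, in a way that depends only on $D$, and pull the pairs slightly apart. This decomposes $D$ and the legs into closed curves and curves with both ends on the circle. The only crossings are between legs and edges.

The curve that starts with $\ell_j$ ends with some $\ell_k$, $k\neq j$. Its edge set $\pi\subset D$ satisfies $\partial\pi=\{x_j,x_k\}$. With $K=\{j,k\}$ we have $I_k=I_j\triangle K$. Hence
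\[
 (j,\gamma,\gamma')\longmapsto(k,\gamma\triangle\pi,\gamma'\triangle\pi)
\]
is an involution on the triples, and it preserves $D$ and $w(\gamma)w(\gamma')$. It multiplies $\chi_{I_j}(\gamma)\chi_{I_j^c}(\gamma')$ by
\[
 \chi_K(D)\,\chi_{\{0,\dots,r\}}(\pi)=\chi_K(D\setminus\pi)\,\chi_{K^c}(\pi).
\]
This is $-1$ raised to the number of crossings between the curve $\ell_j\cup\pi\cup\ell_k$ and all the other curves. A closed curve contributes an even number of crossings. A curve with both ends on the circle contributes an odd number precisely when exactly one of its ends has its label between $j$ and $k$. There are $|j-k|-1$ such labels, so the factor equals $(-1)^{|j-k|-1}$.

The involution also multiplies $(-1)^j$ by $(-1)^{|j-k|}$. It therefore reverses the sign of every term in \eqref{eq:triples}, and the sum vanishes.
\end{proof}

\end{document}
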